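\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{ques}[theo]{Question}

\title{A Short Proof of the Benjamini--Kozma Resistance Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isoperimetric resistance bound of Benjamini and Kozma is proved, with
constant $2$, by applying Kirchhoff's law to a single extremal set. The same
argument gives a bound without dyadic scales and a criterion for transience.
\end{abstract}

\section{Introduction}
Let every edge of a graph be a unit resistor; see \cite{DS}, \cite{LP} for
the basic theory. Large boundaries give the current room to spread, and so
should force a small effective resistance. Thomassen \cite{Th} turned this
into a criterion for transience (see also \cite{HS}), and Benjamini and Kozma
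\cite{BK} into a bound on the resistance between two vertices of a finite
graph. The proof in \cite{BK} follows the level sets of the voltage. It uses
the maximum principle to choose them connected, shows that half the boundary
of each has only slightly higher voltage, and iterates this step through each
dyadic range of sizes. Tessera and Tointon \cite[section 4]{TT} use the same
scheme. Versions for the edge boundary were obtained from level sets as well,
by iteration in \cite{LMS} and by a differential inequality in \cite{DR}.

In section~\ref{bound} we prove the theorem of \cite{BK} without level sets,
the maximum principle or iteration. We fix a barrier function, take a largest
connected set whose voltages lie below it, and compute the current into this
one set. Two ideas are kept from \cite{BK}: the boundary vertices have only
one unit of current to share, and two majorities must meet. Barriers are a
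standard tool for elliptic equations, and the slope of ours, the inverse
square of the boundary, is familiar from Talenti's comparison method
\cite{Ta}. Section~\ref{app} contains two more uses of the argument.

\section{The resistance bound}\label{bound}
Graphs may have multiple edges. We write $|G|$ for the number of vertices and
$\partial A$ for the set of vertices outside $A$ that are adjacent to $A$.
Logarithms are to base $2$, $1/0=\infty$, and an empty maximum is $0$. Say
that $A$ has \emph{scale} $n$ if
\[
|G|2^{-(n+1)}<|A|\leq |G|2^{-n}.
\]
The sets of scales $1,\dots,\lfloor\log|G|\rfloor$ are exactly the nonempty
sets with at most $|G|/2$ vertices.

\begin{theo}[{\cite[theorem 2.1]{BK}, here with $C=2$}]\label{main}
The effective resistance between two vertices $w$, $u$ of a finite graph $G$
satisfies
\[
R_{w,u}\leq 2(L_w+L_u),\qquad
L_v:=\sum_{n=1}^{\lfloor\log|G|\rfloor}\;
\max_{\substack{A\ni v\text{ connected}\\ A\text{ of scale }n}}
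\left(\frac{|A|}{|\partial A|^2}+\frac{1}{|\partial A|}\right).
\]
\end{theo}

The example to keep in mind is $r$ parallel paths of equal length from $u$ to
$w$. Under a unit current the voltage rises by $1/r$ for every $r$ vertices,
that is, by $1/r^2$ per vertex. Our barrier climbs at twice this rate.

\begin{proof}
Assume $u\neq w$ and $L_u,L_w<\infty$. A component has empty boundary, so the
components of $u$ and $w$ each have more than $|G|/2$ vertices, and therefore
coincide. Let $V$ be the voltage of a unit current from $w$ to $u$, with
$V(u)=0$ and $V(w)=R_{w,u}$ (and $V=0$ on any other component). By Kirchhoff's
law the net current into any set $A$ is at most $1$:
\begin{equation}\label{kirchhoff}
\sum_{\substack{\text{edges }xy\\ x\in A,\ y\notin A}}
\big(V(y)-V(x)\big)\leq 1.
\end{equation}

For $1\leq n\leq\lfloor\log|G|\rfloor$ let $r_n\geq1$ be the least value of
$|\partial A|$ over connected sets $A\ni u$ of scale $n$. Define the barrier
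\[
\Phi(t):=\sum_n\frac{2}{r_n^2}\,\operatorname{length}\big(J_n\cap[0,t]\big),
\qquad J_n:=\big[\,|G|2^{-(n+1)},\ |G|2^{-n}+r_n\,\big].
\]
It is nondecreasing. A set $A$ attaining $r_n$ has
$|A|+|\partial A|\geq\operatorname{length}(J_n)$, so $0\leq\Phi\leq 2L_u$.

Call a connected set $A\ni u$ \emph{low} if $V\leq\Phi(|A|)$ on $A$. The set
$\{u\}$ is low. Let $A$ be a largest low set, and suppose that
$k:=|A|\leq|G|/2$. Let $n$ be its scale and $r:=r_n\leq|\partial A|$. Since
$[k,k+r]\subset J_n$,
\begin{equation}\label{slope}
\Phi(k+j)-\Phi(k)\geq 2j/r^2\qquad(1\leq j\leq r).
\end{equation}
List $\partial A$ as $y_1,y_2,\dots$ in nondecreasing order of voltage. For
every $j$ the set $A\cup\{y_1,\dots,y_j\}$ is connected but not low, so
$V(y_j)>\Phi(k+j)$. Hence every edge from $y_j$ to $A$ contributes more than
$\Phi(k+j)-\Phi(k)\geq0$ to (\ref{kirchhoff}). The net current into $A$ thus
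exceeds $\sum_{j=1}^r 2j/r^2>1$, a contradiction.

So $|A|>|G|/2$, and $V\leq 2L_u$ on more than half of the vertices. Exchanging
$u$ and $w$, we have $R_{w,u}-V\leq 2L_w$ on more than half of the vertices.
Add the two inequalities at a vertex where both hold.
\end{proof}

\section{Applications}\label{app}
The argument with low sets works for any nondecreasing $\Phi\geq0$, provided
that each connected $A\ni u$ of size $k\leq|G|/2$ satisfies (\ref{slope}) for
some integer $1\leq r\leq|\partial A|$. It then gives $V\leq\sup\Phi$ on more
than half of the vertices. Here we try a different barrier.

\subsection{A bound without scales}
Let $b_v(k)$ be the least value of $|\partial A|$ over connected sets
$A\ni v$ with exactly $k$ vertices. In particular $b_v(1)$ is the number of
neighbors of $v$.

\begin{coro}\label{noscales}
For distinct vertices $w$, $u$ of a finite connected graph $G$,
\[
R_{w,u}\leq 16(M_w+M_u),\qquad
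M_v:=\frac1{b_v(1)}+\sum_{k=1}^{\lfloor|G|/2\rfloor}\frac1{b_v(k)^2}.
\]
\end{coro}

We always have $M_v\leq L_v$, because the number of sizes in a scale is at
most the smallest of them, and the last scale consists of single vertices.
The gain can be unbounded. On the complete graph with $N$ vertices the
resistance and $M_v$ are of order $1/N$, while $L_v$ is of order
$(\log N)/N$. A separate term for the degree appears already in \cite{TT}.

\begin{proof}
Put $m:=\lfloor|G|/2\rfloor$ and $b:=b_u$, and extend $b$ to integers
$i\leq0$ by $b(i):=b(1)+1-i$. Then $b(i-1)\leq b(i)+1$ for all $i\leq m$.
Indeed, for $i\geq2$ take a set attaining $b(i)$ and delete a leaf, other than
$u$, of one of its spanning trees; only this leaf can join the boundary.
Define
\[
\Phi(t):=\int_0^t\phi(s)\,ds,\qquad
\phi(s):=\sum_{i\leq\min(s,m)}\frac{32}{(s-i+b(i))^3}.
\]
The $i$-th term has integral $16/b(i)^2$ over $s\geq i$, and
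$\sum_{i\leq0}b(i)^{-2}\leq1/b(1)$. Hence $\Phi\leq16M_u$. Now let
$1\leq k\leq m$, $r:=b(k)$ and $s\in[k,k+r]$. For $i=k-l$ with $l\geq0$ we
have $s-i+b(i)\leq2(r+l)$, so
\[
\phi(s)\geq4\sum_{l\geq0}(r+l)^{-3}\geq2/r^2.
\]
This gives (\ref{slope}), and we finish as in theorem~\ref{main}.
\end{proof}

\subsection{Transience}
The same barrier gives a quantitative form of Thomassen's criterion
\cite{Th}, here for the external boundary. Write $R_{u,\infty}$ for the
supremum of $R_{u,G\setminus B}$ over finite sets $B\ni u$. Transience means
that it is finite.

\begin{coro}
In an infinite, connected, locally finite graph,
\[
R_{u,\infty}\leq16\left(\frac1{b_u(1)}
+\sum_{k=1}^\infty\frac1{b_u(k)^2}\right).
\]
\end{coro}

\begin{proof}
Fix $B$ and take $\Phi$ as in the last proof, with $m:=|B|$. Send a unit
current from $G\setminus B$ to $u$, with $V(u)=0$ and $V=R_{u,G\setminus B}$
outside $B$. Then (\ref{kirchhoff}) holds for every $A\subset B$. If all low
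sets were contained in $B$, a largest one would contradict (\ref{kirchhoff})
as before. So some low set has a vertex outside $B$, and
$R_{u,G\setminus B}\leq\sup\Phi$.
\end{proof}

\section{A Question}
The two conjectures that close \cite{BK} were proved in \cite{TT}, so we end
with a smaller problem. Our constants were chosen to keep the proofs short.
For the endpoints of a path $R_{w,u}=|G|-1$ and
$M_w=M_u=1+\lfloor|G|/2\rfloor$, so the $16$ in corollary~\ref{noscales}
cannot be lowered below $1$.

\begin{ques}
Does $R_{w,u}\leq M_w+M_u$ hold in every finite connected graph?
\end{ques}

\end{document}
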